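\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Hlf}{\mathrm{H}^{\mathrm{lf}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tpi}{(2\pi\mathrm{i})}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\W}{\mathrm{W}}
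\newcommand{\F}{\mathrm{F}}
\newcommand{\logforms}[1]{\Omega^{#1}_{\log}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Canonical forms via a Stokes formula for $\dbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Dupont used mixed Hodge theory to attach a logarithmic ``canonical form'' to each middle-degree homology class of a genus zero pair of complex varieties, compatibly with residues, modifications, pushforwards, pullbacks and products. We give a short proof of their theorem from Stokes' formula and the classical Hodge theorem for $(0,k)$-forms. The canonical form is defined by a one-line recursion, which works in every genus. Mixed Hodge structures enter only at the end, to compare the two definitions.
\end{abstract}

\maketitle

A \emph{positive geometry}, in the sense of Arkani-Hamed, Bai and Lam \cite{ABL}, is a semi-algebraic domain carrying a distinguished logarithmic form, its \emph{canonical form}, whose residues are the canonical forms of its faces. Brown and Dupont \cite{BD} showed that such forms can be attached to homology classes, in great generality, by means of Deligne's mixed Hodge theory. The purpose of this note is to prove their theorem by classical means.

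By a \emph{pair} of dimension $n$ we mean a compact complex variety $X$ of pure dimension $n$, together with a closed subvariety $Y$ whose complement is smooth. We write $\logforms{n}(X\setminus Y)$ for the space of holomorphic $n$-forms on $X\setminus Y$ with logarithmic poles at infinity. The pair has \emph{genus zero} if $h^{-p,0}(\H_n(X,Y))=0$ for all $p>0$. The main theorem of \cite{BD} is the genus zero case of the following statement.

\begin{thm*}
For every pair $(X,Y)$ of dimension $n$ there is a map
$$\can\colon \H_n(X,Y)\longrightarrow \logforms{n}(X\setminus Y),\qquad \sigma\longmapsto\varpi_\sigma,$$
which sends the class of a point to $1$ when $X$ is a point, and which has the following properties.
\begin{enumerate}[(a)]
\item Linearity. The map $\can$ is $\QQ$-linear, and replacing $Y$ by a larger subvariety replaces $\varpi_\sigma$ by its restriction. Thus canonical forms add up over triangulations and change sign with the orientation.
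\item Recursion. Let $Y$ have pure dimension $n-1$, and let $Z\subset Y$ be a closed subvariety of smaller dimension with $X\setminus Z$ and $Y\setminus Z$ smooth. Then $\Res(\varpi_\sigma)=\varpi_{\partial\sigma}$, where $\partial\sigma\in\H_{n-1}(Y,Z)$.
\item Invariance under modifications. If $f\colon X'\to X$ is proper and is an isomorphism over $X\setminus Y$, then $\varpi_{\sigma'}=f^*\varpi_{f_*\sigma'}$ for all $\sigma'\in\H_n(X',f^{-1}(Y))$.
\item Functoriality. Let $(X',Y')$ be a second pair of dimension $n$. If $f\colon X'\to X$ is a morphism with $f(Y')\subset Y$, then $\varpi_{f_*\sigma'}=f_*\varpi_{\sigma'}$. If $g\colon X'\setminus Y'\to X\setminus Y$ is \'etale, then $\varpi_{g^*\sigma}=g^*\varpi_\sigma$.
\item Multiplicativity. On a product of two pairs, $\varpi_{\sigma_1\times\sigma_2}=p_2^*\varpi_{\sigma_2}\wedge p_1^*\varpi_{\sigma_1}$.
\end{enumerate}
If $(X,Y)$ has genus zero, then $\can$ is the map of \cite[Definition 2.6]{BD}.
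\end{thm*}

The idea of the proof is already visible on a curve.

\begin{ex*}[The case of a curve]
Let $\sigma$ be a path from $a$ to $b$ on a compact Riemann surface $X$. Every smooth $(0,1)$-form on $X$ can be written $\varphi=\bar\eta+\dbar\psi$, where the holomorphic form $\eta$ is unique and the function $\psi$ is unique up to a constant. Hence
$$\varphi\longmapsto\int_\sigma\bar\eta+\psi(b)-\psi(a)$$
is a well-defined linear form. It equals $\tpi^{-1}\int_X\varpi_\sigma\wedge\varphi$ for a unique logarithmic form $\varpi_\sigma$, whose residues at $a$ and $b$ are $-1$ and $1$. On $\PP^1$ the first term is absent, and $\varpi_\sigma=\dd\log\frac{z-b}{z-a}$.
\end{ex*}

\subsection*{The definition of canonical forms}

We proceed in the same way in every dimension. On a smooth compact variety of dimension $n$, every $(0,n)$-form can be written $\bar\eta+\dbar\psi$ with $\eta$ holomorphic. By induction on the dimension of the chain $\sigma$, we set
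\begin{equation}\label{eq:main}
\pair{\sigma}{\bar\eta+\dbar\psi}=\int_\sigma\bar\eta+\pair{\partial\sigma}{\psi}.
\end{equation}
The right-hand side does not depend on $\psi$, by Stokes' formula and $\partial\partial=0$. It commutes with pushforward, because each of its ingredients does. Finally, it makes $\pair{\sigma}{-}$ a current whose $\dbar$ is a measure on $Y$, and such a current is a form with simple poles along $Y$. This form is $\varpi_\sigma$. Properties (a)--(e) then take a few lines each.

\subsection*{What the proof uses}

The proof in \cite{BD} identifies logarithmic forms with the last step of the Hodge filtration on $\H^n(X\setminus Y)$, using Deligne's degeneration theorem for the logarithmic de Rham complex. It needs Poincar\'e duality, residues and the K\"unneth isomorphism to be morphisms of mixed Hodge structures, and it takes the compatibility of boundaries with residues from \cite[Proposition 4.12]{BDsv}. Our construction and our proof of (a)--(e) use none of this. Like \cite{BD}, we need resolution of singularities and integration over chains. Beyond these, the inputs are Hodge's theorem for $(0,k)$-forms, Weyl's lemma and the open mapping theorem. Mixed Hodge structures appear only in \S\ref{sec:genus-zero}, because the genus and the map of \cite{BD} are defined in terms of them.

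\subsection*{Beyond genus zero}

A genus zero pair can have a boundary of positive genus \cite[\S 2.4.3, \S 5.9]{BD}, so one cannot construct canonical forms by induction within genus zero. The first term of \eqref{eq:main} repairs the induction. It normalizes the form on each stratum, and this normalization is what makes the residue problem solvable one dimension higher. Pairs of positive genus are also of interest in themselves, since they arise from amplituhedra \cite{KPS1}. A functorial choice of forms in positive genus could be extracted from Deligne's bigrading of a mixed Hodge structure as well; our point is that dropping the hypothesis simplifies the proof.

\subsection*{Earlier work}

The genus zero map first appeared in \cite[\S 4]{BDsv}, where integrals of the shape $\int_X\varpi_\sigma\wedge\bar\nu$ are studied as single-valued periods. The view of a subvariety with a logarithmic top form as a chain, paired with $(0,k)$-forms so that the residue is adjoint to $\dbar$, is due to Khesin and Rosly \cite{KR}; see also \cite{KRT}. In their language, \eqref{eq:main} defines a chain map from topological chains to polar chains. The topological complex that we use is a row of the niveau spectral sequence of Bloch and Ogus \cite{BO}. Producing logarithmic $1$-forms with given residues by Hodge theory goes back to Weil \cite{Weil} and Kodaira. Koefler, Pavlov and Sinn \cite{KPS2} relate \cite{BD} to the recursive definition of \cite{ABL} when all strata have genus zero. We have not found the recursion \eqref{eq:main} in the literature.

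\subsubsection*{Contents}

Standard material is collected in \S\ref{sec:generalities}. In \S\ref{sec:canonical} we construct $\can$ and prove (a)--(e). In \S\ref{sec:genus-zero} we prove the last sentence of the theorem, together with the supplementary statements on genus zero pairs which accompany it in \cite[\S 2]{BD}.

\subsubsection*{Conventions and notation}

Varieties are reduced, separated and of finite type over $\CC$, and may be reducible. A \emph{manifold} is a smooth compact variety, possibly disconnected, and $\A^{0,k}(M)$ is its space of smooth $(0,k)$-forms. Homology has rational coefficients. The symbol $\partial$ on its own always denotes a boundary map.

\subsubsection*{Signs}

We follow \cite{BD} in setting $\Res(\alpha\wedge\dd z/z)=\alpha|_{z=0}$.

\section{Generalities on chains and differential forms}\label{sec:generalities}

\subsection{Compactifications and logarithmic forms}\label{sec:compactifications}

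Let $U$ be a smooth variety of pure dimension $n$. A \emph{good compactification} of $U$ is a manifold $N$ containing $U$ as the complement of a simple normal crossing divisor $D$. By the theorems of Nagata and Hironaka \cite{Nagata,Hironaka}, one exists, and it can be chosen so that finitely many given morphisms from $U$ to compact varieties extend to $N$. Given a smooth closed hypersurface $W\subset U$, it can also be chosen so that $\overline{W}\cup D$ has simple normal crossings.

By definition, $\logforms{n}(U)$ is the space of $n$-forms with at most simple poles along $D$; it is classical that this does not depend on $N$. Such forms are integrable on $N$, because $1/|z|$ is locally integrable on $\CC$.

For a closed subvariety $B$ of a compact variety $A$, the group $\H_k(A,B)$ is the locally finite homology $\Hlf_k(A\setminus B)$, and enlarging $B$ corresponds to restriction. In particular $\Hlf_n(U)=\H_n(N,D)$. Let $D_i$ be the components of $D$, and put $D_i'=D_i\cap\bigcup_{j\neq i}D_j$. A class $\sigma\in\H_n(N,D)$ has partial boundaries $\partial_i\sigma\in\H_{n-1}(D_i,D_i')$, which are the components of its boundary in $\H_{n-1}(D,\bigcup_iD_i')=\bigoplus_i\H_{n-1}(D_i,D_i')$.

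\subsection{Chains}

\begin{defi}
The space of \emph{$k$-chains} on a manifold $M$ is
$$C_k(M)=\varinjlim\,\H_k(A,B),$$
where $B\subset A\subset M$ run over the closed subvarieties with $\dim A\leq k$ and $\dim B<k$.
\end{defi}

The maps $\H_k(A,B)\to\H_{k-1}(B,\emptyset)$ define a boundary $\partial\colon C_k(M)\to C_{k-1}(M)$ with $\partial\partial=0$. A morphism $f$ of manifolds induces a map $f_*$ on chains, which commutes with $\partial$.

\begin{lem}\label{lem:lift}
Let $\pi\colon N\to M$ be a resolution of singularities of a closed subvariety $A\subset M$ of pure dimension $k$. Then $\pi_*\colon C_k(N)\to C_k(M)$ is injective, and it is bijective if $A=M$. Every $k$-chain on $M$ lies in the image of such a map.
\end{lem}

\begin{proof}
In the limit we may assume that $B$ contains the singular locus of $A$ and its components of dimension $<k$. Hence $C_k(M)=\bigoplus_V\varinjlim\Hlf_k(V^\circ)$, where $V$ runs over the irreducible $k$-dimensional subvarieties of $M$, and $V^\circ$ over the dense Zariski open subsets of $V$. As $\pi$ is birational onto $A$, it identifies $C_k(N)$ with the sum of the terms indexed by the components of $A$.
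\end{proof}

\subsection{Antiholomorphic forms}

The following part of the Hodge decomposition is all that we need. For manifolds which are not projective, see \cite[\S 5]{Del68}.

\begin{thm}[Hodge]\label{thm:hodge}
On a manifold, holomorphic forms are closed, and every $\dbar$-closed smooth $(0,k)$-form can be written $\bar\eta+\dbar\psi$, with $\psi$ smooth and $\eta$ a uniquely determined holomorphic $k$-form.
\end{thm}

A holomorphic $k$-form $\eta$ on $M$ has a period $\int_\sigma\bar\eta$ along every $\sigma\in C_k(M)$. To define it, represent $\sigma\in\H_k(A,B)$ by a subanalytic chain. Such chains compute homology, smooth forms can be integrated over them, and Stokes' formula holds \cite{Hardt}. The representative does not matter, since $\bar\eta$ is closed and vanishes on $B$, whose complex dimension is $<k$. We have
\begin{equation}\label{eq:periods}
\int_{f_*\sigma}\bar\eta=\int_\sigma f^*\bar\eta\qquad\text{and}\qquad\int_{\partial\sigma}\bar\zeta=0
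\end{equation}
for holomorphic forms $\eta$ and $\zeta$ of degrees $k$ and $k-1$.

\subsection{Two local facts}

The first is Cauchy's formula. Let $V$ be smooth of dimension $n$, and let $\omega$ be an $n$-form which is holomorphic except for a simple pole along a smooth hypersurface $W$. For every smooth $(n-1)$-form $\psi$ with compact support in $V$,
\begin{equation}\label{eq:cauchy}
\tpi^{-n}\int_V\omega\wedge\dd\psi=\tpi^{1-n}\int_W\Res(\omega)\wedge\psi.
\end{equation}
Indeed, locally $\omega=\alpha\wedge\dd z/z$ and $\omega\wedge\dd\psi=-\dd(\frac{\dd z}{z}\wedge\alpha\wedge\psi)$. Apply Stokes' formula on $|z|\geq\varepsilon$ and let $\varepsilon\to0$. Note that $\omega\wedge\dd\psi=\omega\wedge\dbar\psi$ for reasons of type.

The second is a regularity statement.

\begin{lem}\label{lem:regularity}
Let $u$ be a distribution and $h$ a holomorphic function on an open subset of $\CC^n$. If each $\partial u/\partial\bar z_j$ is a measure supported on $\{h=0\}$, then $u$ is a locally integrable function and $hu$ is holomorphic.
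\end{lem}

\begin{proof}
Let $\mu_j$ be a compactly supported measure equal to $\partial u/\partial\bar z_j$ near a given point. The fundamental solution $E$ of the Laplacian has locally integrable first derivatives, so $v=4\sum_j(\partial E/\partial z_j)*\mu_j$ is locally integrable. Near the point, $u-v$ is harmonic, hence smooth by Weyl's lemma. Finally $\dbar(hu)=h\,\dbar u=0$, so $hu$ is holomorphic, again by Weyl's lemma.
\end{proof}

\section{Canonical forms}\label{sec:canonical}

\subsection{Pairing chains with \texorpdfstring{$(0,k)$}{(0,k)}-forms}

\begin{prop}\label{prop:pairing}
There are pairings $\pair{-}{-}\colon C_k(M)\times\A^{0,k}(M)\to\CC$, for all manifolds $M$ and all $k$, which are $\QQ$-linear in the chain and $\CC$-linear in the form, satisfy \eqref{eq:main}, and are such that
\begin{equation}\label{eq:functorial}
\pair{f_*\sigma}{\varphi}=\pair{\sigma}{f^*\varphi}
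\end{equation}
for every morphism $f$ of manifolds.
\end{prop}

\begin{proof}
We use induction on $k$, everything being zero for $k<0$.

\emph{Closed forms.} If $\varphi$ is $\dbar$-closed, write $\varphi=\bar\eta+\dbar\psi$ by Theorem \ref{thm:hodge} and define $\pair{\sigma}{\varphi}$ by \eqref{eq:main}. The form $\eta$ is unique, and $\psi$ is unique up to a $\dbar$-closed form $\bar\zeta+\dbar\chi$. By induction and \eqref{eq:periods},
$$\pair{\partial\sigma}{\bar\zeta+\dbar\chi}=\int_{\partial\sigma}\bar\zeta+\pair{\partial\partial\sigma}{\chi}=0,$$
so the definition is unambiguous. Since $f^*\varphi=\overline{f^*\eta}+\dbar f^*\psi$, formula \eqref{eq:functorial} for closed $\varphi$ follows from \eqref{eq:periods} and the induction hypothesis.

\emph{Arbitrary forms.} By Lemma \ref{lem:lift}, $\sigma=f_*\tau$ for some $f\colon N\to M$ with $N$ a manifold of pure dimension $k$. The form $f^*\varphi$ has top antiholomorphic degree, so it is $\dbar$-closed, and we set $\pair{\sigma}{\varphi}=\pair{\tau}{f^*\varphi}$. For closed $\varphi$ this agrees with the previous definition. Linearity and \eqref{eq:functorial} are immediate once we know that the choice of $(f,\tau)$ is irrelevant. Taking disjoint unions, it is enough to show that $f_*\tau=0$ implies $\pair{\tau}{f^*\varphi}=0$.

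A component of $N$ whose image has dimension $<k$ contributes zero to both $f_*\tau$ and $f^*\varphi$, and we discard it. Let $\pi\colon N_0\to M$ be a resolution of $f(N)$. Resolving the rational map $\pi^{-1}f$ gives a manifold $N'$, a birational morphism $\rho\colon N'\to N$ and a morphism $q\colon N'\to N_0$ with $f\rho=\pi q$. By Lemma \ref{lem:lift} we can write $\tau=\rho_*\tau'$, and $q_*\tau'=0$ because $\pi_*q_*\tau'=f_*\tau=0$. The case of closed forms now gives
\[
\pair{\tau}{f^*\varphi}=\pair{\tau'}{q^*\pi^*\varphi}=\pair{q_*\tau'}{\pi^*\varphi}=0.\qedhere
\]
\end{proof}

\subsection{Definition of canonical forms}

Let $N$ be a manifold of pure dimension $n$, and $D=\bigcup_iD_i$ a simple normal crossing divisor on it.

\begin{prop}\label{prop:form}
For every $\sigma\in\H_n(N,D)$ there is a unique $n$-form $\varpi_\sigma$, holomorphic except for at most simple poles along $D$, such that
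\begin{equation}\label{eq:represents}
\pair{\sigma}{\varphi}=\tpi^{-n}\int_N\varpi_\sigma\wedge\varphi\qquad\text{for all }\varphi\in\A^{0,n}(N).
\end{equation}
It satisfies $\Res_{D_i}(\varpi_\sigma)=\varpi_{\partial_i\sigma}$ for all $i$.
\end{prop}

\begin{proof}
Uniqueness is clear, and so is the case $n=0$, in which a point gives the function $1$. By \eqref{eq:main}, \eqref{eq:functorial} and induction on $n$,
\begin{equation}\label{eq:dbar}
\pair{\sigma}{\bar\eta+\dbar\psi}=\int_\sigma\bar\eta+\tpi^{1-n}\sum_i\int_{D_i}\varpi_{\partial_i\sigma}\wedge\psi.
\end{equation}
The right-hand side is continuous in $(\bar\eta,\psi)$. The map $(\bar\eta,\psi)\mapsto\bar\eta+\dbar\psi$ is a continuous surjection of Fr\'echet spaces onto $\A^{0,n}(N)$, hence is open. So $\pair{\sigma}{-}$ is continuous, that is, a current of type $(n,0)$.

In a chart, write this current as $u\,\dd z_1\wedge\dots\wedge\dd z_n$ with $u$ a distribution, and let $h$ be a reduced equation of $D$. The forms $\varpi_{\partial_i\sigma}$ are integrable, so \eqref{eq:dbar} with $\eta=0$ says that each $\partial u/\partial\bar z_j$ is a measure supported on $D$. By Lemma \ref{lem:regularity}, $u$ is the integrable function $F/h$ for some holomorphic $F$. This proves existence.

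For the residue, take $\eta=0$ and $\psi$ supported near a point of $D_i\setminus D_i'$. Comparing \eqref{eq:dbar} with \eqref{eq:cauchy} gives $\int_{D_i}(\Res_{D_i}(\varpi_\sigma)-\varpi_{\partial_i\sigma})\wedge\psi=0$ for all such $\psi$.
\end{proof}

\begin{coro}\label{coro:characterization}
Among the $n$-forms $\omega$ with at most simple poles along $D$, the form $\varpi_\sigma$ is the only one such that $\Res_{D_i}(\omega)=\varpi_{\partial_i\sigma}$ for all $i$ and
$$\tpi^{-n}\int_N\omega\wedge\bar\eta=\int_\sigma\bar\eta\qquad\text{for all holomorphic $n$-forms $\eta$ on $N$.}$$
\end{coro}

\begin{proof}
The difference $\eta$ of two such forms is holomorphic and satisfies $\int_N\eta\wedge\bar\eta=0$.
\end{proof}

Let $f$ be a proper morphism between varieties of pure dimension $n$. Over a dense open subset of the target it is a finite, possibly empty, covering. There the \emph{trace} $f_*\omega$ of a rational $n$-form is defined by summing over the sheets.

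\begin{coro}\label{coro:trace}
Let $(N',D')$ be as above and of the same dimension $n$, and let $f\colon N'\to N$ be a morphism. If $\sigma'\in\H_n(N',D')$ and $\sigma\in\H_n(N,D)$ satisfy $f_*\sigma'=\sigma$ in $C_n(N)$, then $\varpi_\sigma=f_*\varpi_{\sigma'}$.
\end{coro}

\begin{proof}
By \eqref{eq:functorial} and \eqref{eq:represents}, $\int_N\varpi_\sigma\wedge\varphi=\int_{N'}\varpi_{\sigma'}\wedge f^*\varphi$. For $\varphi$ supported where $f$ is a covering, the right-hand side is $\int_Nf_*\varpi_{\sigma'}\wedge\varphi$.
\end{proof}

\begin{defi}\label{defi:can}
Let $U$ be smooth of pure dimension $n$. The \emph{canonical form} of $\sigma\in\Hlf_n(U)$ is the form $\varpi_\sigma\in\logforms{n}(U)$ given by Proposition \ref{prop:form} on a good compactification of $U$. For a pair $(X,Y)$, we define $\can$ by taking $U=X\setminus Y$.
\end{defi}

We check that this does not depend on the compactification and commutes with restriction to a Zariski open subset $U_0\subset U$. Working one component at a time, we may assume that $U_0$ is dense. Let $N$ and $N_0$ be good compactifications of $U$ and $U_0$, and choose a good compactification $N'$ of $U_0$ which maps to both. The class $\sigma|_{U_0}$, seen as a chain on $N'$, pushes forward to $\sigma$ on $N$ and to $\sigma|_{U_0}$ on $N_0$. Both maps are the identity on $U_0$, so Corollary \ref{coro:trace} shows that the three forms agree there:
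\begin{equation}\label{eq:restriction}
\varpi_{\sigma|_{U_0}}=\varpi_\sigma|_{U_0}.
\end{equation}
The case $U_0=U$ is the independence of the compactification.

\subsection{Basic properties of canonical forms}

We now prove (a)--(e), writing $U=X\setminus Y$ and $U'=X'\setminus Y'$.

\subsubsection{Linearity and invariance under modifications}

Property (a) follows from the linearity of the pairing and from \eqref{eq:restriction}. Property (c) holds because Definition \ref{defi:can} involves only $U$.

\subsubsection{Recursion}

Put $V=X\setminus Z$ and $W=Y\setminus Z$. Choose a good compactification $N$ of $V$ such that $D=\overline{W}\cup(N\setminus V)$ has simple normal crossings. Then $N$ is also a good compactification of $U$. Each connected component of $W$ is one of the $D_i\setminus D_i'$, and on it $\partial\sigma$ is $\partial_i\sigma$. So (b) is the last assertion of Proposition \ref{prop:form}.

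\subsubsection{Functoriality for pushforwards}

By (a) we may enlarge $Y'$ to $f^{-1}(Y)$, so that $f\colon U'\to U$ is proper. Extend it to a morphism $N'\to N$ of good compactifications. By properness, the extension maps $N'\setminus U'$ into $N\setminus U$. Corollary \ref{coro:trace} gives $\varpi_{f_*\sigma'}=f_*\varpi_{\sigma'}$.

\subsubsection{Functoriality for pullbacks}

This follows from the pushforward by the usual Galois argument. By \eqref{eq:restriction} we may shrink $U$ and $U'$, and assume that they are connected and that $g$ is finite \'etale.

Suppose first that $g$ is Galois, with group $G$. The class $g^*\sigma$ is $G$-invariant, hence so is its canonical form. Thus $\varpi_{g^*\sigma}=g^*\theta$ for some form $\theta$ on $U$, and
$$|G|\,\theta=g_*\varpi_{g^*\sigma}=\varpi_{g_*g^*\sigma}=|G|\,\varpi_\sigma.$$
In general, choose a finite \'etale cover $q\colon U''\to U'$ such that $gq$, and hence also $q$, is Galois. Then $q^*\varpi_{g^*\sigma}=\varpi_{q^*g^*\sigma}=q^*g^*\varpi_\sigma$, and $q^*$ is injective on forms. This completes the proof of (d).

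\subsubsection{Multiplicativity}

Let $(N_1,D)$ and $(N_2,E)$ be good compactifications for the two factors, of dimensions $n_1$ and $n_2$. We show by induction on $n_1+n_2$ that $\omega=p_2^*\varpi_{\sigma_2}\wedge p_1^*\varpi_{\sigma_1}$ satisfies the conditions of Corollary \ref{coro:characterization} for $\sigma_1\times\sigma_2$. Its residues along $D_i\times N_2$ and $N_1\times E_j$ are
$$p_2^*\varpi_{\sigma_2}\wedge p_1^*\varpi_{\partial_i\sigma_1}\qquad\text{and}\qquad(-1)^{n_1}\,p_2^*\varpi_{\partial_j\sigma_2}\wedge p_1^*\varpi_{\sigma_1}.$$
By induction, these are the canonical forms of $\partial_i\sigma_1\times\sigma_2$ and $(-1)^{n_1}\sigma_1\times\partial_j\sigma_2$, which are the partial boundaries of $\sigma_1\times\sigma_2$. The holomorphic top forms on $N_1\times N_2$ are spanned by the products $\eta=p_1^*\eta_1\wedge p_2^*\eta_2$, and for these Fubini's theorem gives
$$\tpi^{-n_1-n_2}\int_{N_1\times N_2}\omega\wedge\bar\eta=\int_{\sigma_1}\bar\eta_1\int_{\sigma_2}\bar\eta_2=\int_{\sigma_1\times\sigma_2}\bar\eta.$$
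This proves (e).

\section{The case of genus zero}\label{sec:genus-zero}

The previous section is independent of this one, whose purpose is to compare our definition with that of \cite{BD}.

\subsection{Hodge numbers}

For a mixed Hodge structure $H$, let $H^{p,q}$ be the $(p,q)$-part of $\gr^\W_{p+q}H_\CC$; this is an exact functor of $H$. We use the following facts from \cite[\S 8]{Del74}.
\begin{enumerate}[(i)]
\item Relative homology groups carry functorial mixed Hodge structures, compatible with long exact sequences and with the K\"unneth isomorphism. Their types are $(-p,-q)$ with $p,q\geq0$. For a manifold $N$, the group $\H_n(N)$ is pure of weight $-n$.
\item If $V$ is a compact variety and $k>\dim V$, then $\H_k(V)^{-p,0}=0$ for all $p$.
\item If $D$ is a simple normal crossing divisor on a manifold $N$, then
$$\gr^0_\F\H^n(N,D)_\CC\simeq\H^n(N,\mathcal{O}(-D)).$$
\end{enumerate}
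Fact (iii) is read off from the construction of the Hodge filtration by means of the de Rham complexes of the strata, since $\mathcal{O}_N\to\bigoplus_i\mathcal{O}_{D_i}\to\bigoplus_{i<j}\mathcal{O}_{D_i\cap D_j}\to\cdots$ resolves $\mathcal{O}(-D)$.

\begin{lem}\label{lem:exact}
Let $Z\subset Y\subset X$ be compact varieties with $\dim Y<n$ and $\dim Z<n-1$. For every $p\geq0$ there is an exact sequence
$$0\longrightarrow\H_n(X)^{-p,0}\longrightarrow\H_n(X,Y)^{-p,0}\stackrel{\partial}{\longrightarrow}\H_{n-1}(Y,Z)^{-p,0}.$$
\end{lem}

\begin{proof}
Combine the long exact sequences of $(X,Y)$ and $(Y,Z)$, noting that $\H_n(Y)^{-p,0}$ and $\H_{n-1}(Z)^{-p,0}$ vanish by (ii).
\end{proof}

\subsection{Comparison of the two definitions}

Let $(X,Y)$ be a pair of dimension $n$, and put $U=X\setminus Y$. A form $\omega\in\logforms{n}(U)$ has a Poincar\'e dual class $[\omega]\in\H_n(X,Y)_\CC$, which takes the value $\tpi^{-n}\int_U\omega\wedge\alpha$ on each closed $n$-form $\alpha$ with compact support in $U$. Let
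$$\mathrm{pr}\colon\H_n(X,Y)_\CC\longrightarrow\gr_0^\W\H_n(X,Y)_\CC=\H_n(X,Y)^{0,0}$$
be the projection, and set $R(\omega)=\mathrm{pr}[\omega]$. In genus zero, the canonical form of $\sigma$ is defined in \cite{BD} to be $R^{-1}(\mathrm{pr}(\sigma))$. The next proposition therefore finishes the proof of the theorem.

\begin{prop}\label{prop:comparison}
For every pair $(X,Y)$ and every $\sigma\in\H_n(X,Y)$ we have $R(\varpi_\sigma)=\mathrm{pr}(\sigma)$. If $(X,Y)$ has genus zero, then $R$ is an isomorphism. In that case $\can$ becomes surjective after extending scalars to $\CC$.
\end{prop}

\begin{proof}
By (i) we may replace $(X,Y)$ by a good compactification $(N,D)$ of $U$ which maps to it. We first check that
\begin{equation}\label{eq:residue-class}
\partial_i[\omega]=[\Res_{D_i}(\omega)].
\end{equation}
Let $\alpha$ be a closed $(n-1)$-form with compact support on $W=D_i\setminus D_i'$. Using a tubular neighborhood, extend it to a form $\psi$ with compact support in $U\cup W$ which is closed near $W$. Then $\dd\psi$ has compact support in $U$ and represents the coboundary of $\alpha$. So \eqref{eq:residue-class} is Cauchy's formula \eqref{eq:cauchy}.

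We prove that $\delta=\mathrm{pr}([\varpi_\sigma]-\sigma)$ vanishes by induction on $n$, the case $n=0$ being clear. By \eqref{eq:residue-class} and Proposition \ref{prop:form}, $\partial_i\delta=\mathrm{pr}([\varpi_{\partial_i\sigma}]-\partial_i\sigma)=0$ for all $i$. Since $\H_n(N)^{0,0}=0$ for $n\geq1$, Lemma \ref{lem:exact} with $Z=\bigcup_iD_i'$ gives $\delta=0$.

In particular $R$ is surjective. By (iii) and Serre duality, its source has dimension $\sum_{p\geq0}h^{-p,0}(\H_n(N,D))$. In genus zero this is the dimension $h^{0,0}$ of its target.
\end{proof}

\begin{rem}
In \cite{BD}, logarithmic forms are identified with their classes, and their residues and pushforwards are defined through cohomology. These are the operations used above. For residues this is \eqref{eq:residue-class}. For pushforwards it follows from the identity $\int f_*\omega\wedge\alpha=\int\omega\wedge f^*\alpha$.
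\end{rem}

\subsection{Products and boundaries}

The detailed versions of (b) and (e) in \cite[Propositions 2.12 and 2.14]{BD} also contain the following statements about Hodge numbers. We did not need them, and include them for completeness; the arguments are essentially those of \cite{BD}.

\begin{prop}
\begin{enumerate}[1)]
\item A product of genus zero pairs has genus zero.
\item In the situation of (b), assume that $(Y,Z)$ has genus zero. Then $(X,Y)$ has genus zero if and only if $\H_n(X)^{-p,0}=0$ for all $p>0$. In that case,
$$\Res\colon\logforms{n}(X\setminus Y)\longrightarrow\logforms{n-1}(Y\setminus Z)$$
is injective if and only if $\H_n(X)^{0,0}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Pass to good compactifications $(N_1,D)$ and $(N_2,E)$. By (ii) and the long exact sequence, $\H_k(N_1,D)^{-p,0}=0$ for $k>n_1$, and likewise for the second factor. By the K\"unneth formula, the parts of type $(-p,0)$ in degree $n_1+n_2$ therefore come only from $\H_{n_1}(N_1,D)\otimes\H_{n_2}(N_2,E)$. By hypothesis they vanish for $p>0$.

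2) The first claim is Lemma \ref{lem:exact} for $p>0$. For the second, Proposition \ref{prop:comparison} and (b) identify $\Res$ with $\partial\colon\H_n(X,Y)^{0,0}\to\H_{n-1}(Y,Z)^{0,0}$, whose kernel is $\H_n(X)^{0,0}$ by the same lemma.
\end{proof}

\end{document}
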